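# Unimodal cycles fit together by counting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gannon determined when two unimodal permutations can be interleaved to give a third. He also showed that exactly $2^{\ell-1}$ unimodal permutations have a prescribed list of cycle shapes, $\ell$ being the number of different shapes listed. We give a short, self-contained proof of both results in which no interleaving is constructed. An elementary lemma shows that a labelled unimodal permutation is determined by its labelled cycles. The same lemma bounds the number of cycles, and the bound is so tight that every admissible list of cycles has to occur. The Weiss–Rogers formula for the number of unimodal cycles comes out as the case of equality.

## 1. Introduction

A permutation $\delta$ of $I_n=\{1,\dots,n\}$ is *unimodal* if it increases up to its *peak* $m(\delta)=\delta^{-1}(n)$ and decreases afterwards. Suppose $\delta(J)=J\ne\emptyset$. Renumbering $J$ in increasing order turns $\delta|_J$ into a unimodal permutation $\delta_J$ of $I_{|J|}$. We write $p(J)$ for the point of $J$ at which $\delta|_J$ is largest. When $J$ is a single cycle, $\delta_J$ is called its *shape*.

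The possible shapes of length $n$ are thus the unimodal $n$-cycles. Weiss and Rogers [12] found their number to be

$$c_n=\frac1n\sum_{j\mid n,\ j\text{ odd}}\mu(j)\,2^{n/j-1}.\tag{1}$$

Gannon [5] asked how shapes can be combined. Let $N$ be a nonempty finite multiset of shapes, $\ell$ of them distinct, and let $\mathcal N(N)$ count the unimodal permutations whose cycles have exactly these shapes. He proved that

$$\mathcal N(N)=2^{\ell-1}.\tag{2}$$

Behind (2) lies a structure theorem. Call $\delta$ a *sum* of $\delta_1$ and $\delta_2$ if its domain splits into invariant sets $J_1,J_2$ with $\delta_{J_i}=\delta_i$. Call the sum *ordered* if the splitting can be chosen with $p(J_1)<p(J_2)$. Theorem 6 of [5] says exactly when an ordered unimodal sum exists, and that it is then unique. It is restated in full as Theorem 4 below. (Results of [5] are numbered as in the June 1999 version.)

The hard half is existence. In [5], the points of two cycles are compared pair by pair, a case analysis shows the comparisons to be consistent across three cycles, and this is iterated. Fulman [4] and Thibon [11] later found the generating function by cycle lengths, which does not distinguish shapes of equal length.

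The closest later work uses necklaces. Steinhardt [10] extended the Gessel–Reutenauer bijection [7] to permutations with increasing and decreasing blocks; see also Reiner [9] and Gessel, Restivo and Reutenauer [6]. Archer and Elizalde [1] matched unimodal cycles with primitive binary necklaces having an odd number of ones; see also [3, §3.2]. Our Theorem 2 can be extracted from [10] and [1], so its statement is not new in substance. On that route one builds a permutation from the necklaces, analyses the groups of points with equal itineraries, finds which necklaces come out primitive and which doubled, and then translates necklaces back into shapes.

The proof below needs none of these steps. We prove uniqueness only, and existence follows from the pigeonhole principle. The point is that an *upper* bound on the number of shapes suffices, and that uniqueness already supplies one. We have not seen this argument elsewhere. Its ingredients are classical: the order on itineraries in Lemma 1 is that of kneading theory [8], and the recovery of a permutation from the last letters of a sorted list is the device of [7] and of Burrows and Wheeler [2]. No result from the literature is assumed.

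## 2. Labelled cycles and their sums

**Definition.** A *labelling* of a permutation $\delta$ of $I_n$ marks each point $L$ or $R$, in such a way that the $L$-points precede the $R$-points, $\delta$ is increasing on the $L$-points, and $\delta$ is decreasing on the $R$-points.

Only unimodal permutations can be labelled. The points to the left of the peak must be $L$, those to its right must be $R$, and the peak may be either. So for $n\ge1$ a unimodal $\delta$ has exactly two labellings, $\delta^L$ and $\delta^R$, named after the label of the peak. A labelling restricts to a labelling of each $\delta_J$.

The *code* of a labelled $\delta$ is the word whose $y$th letter is the label of $\delta^{-1}(y)$. Listing the positions of its $L$'s in increasing order, and then those of its $R$'s in decreasing order, gives back $\delta(1),\dots,\delta(n)$ and the labels. This recipe applies to every word. Hence there are exactly $2^n$ labelled permutations of size $n$, where we allow the empty one for $n=0$.

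Call a word, or a labelled cycle, *odd* if it has an odd number of $R$'s, and *even* otherwise. The $k$*-itinerary* of a point $x$ is the word formed by the labels of $x,\delta(x),\dots,\delta^{k-1}(x)$.

**Lemma 1.** *Let $k\ge1$.*

(a) *A labelled permutation $\delta$ with $\delta^k=\mathrm{id}$ is determined by the multiset of $k$-itineraries of its points.*

(b) *In a labelled permutation $\delta$, two distinct points fixed by $\delta^k$ cannot have the same odd $k$-itinerary.*

**Proof.** (a) Order the words of each length recursively, as in the reflected Gray code:

$$Lu<Rv\ \text{ always},\qquad Lu<Lv\iff u<v,\qquad Ru<Rv\iff u>v .$$

We claim that for every $j\ge0$, the $j$-itineraries of $1,2,\dots,n$ are weakly increasing. This is trivial for $j=0$. For the inductive step take $x<y$. Either their labels are $L$ and $R$ in that order, or both are $L$ and $\delta(x)<\delta(y)$, or both are $R$ and $\delta(x)>\delta(y)$. These cases match the three rules above, and the claim follows.

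Sorting the given multiset therefore yields the $k$-itinerary of each point $y$. Its last letter is the label of $\delta^{k-1}(y)=\delta^{-1}(y)$. So the last letters spell the code.

(b) Apply $\delta$ to the two points $k$ times. Their order is kept at each common $L$ and reversed at each common $R$. Thus $\delta^k$ reverses their order, and cannot fix both. ∎

The *type* of a labelled permutation is the multiset of its labelled cycles $\delta_J$. A finite multiset of labelled cycles is *admissible* if no odd cycle occurs in it more than once. Its *size* is the sum of the lengths of its members.

**Theorem 2.** *Every type is admissible, and every admissible multiset is the type of exactly one labelled permutation.*

**Proof.** If an odd cycle of length $k$ occurred twice in $\delta$, corresponding points of the two copies would violate Lemma 1(b). So types are admissible. The type of $\delta$ determines its size $n$ and the multiset of its $n!$-itineraries, and so determines $\delta$ by Lemma 1(a).

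The $2^n$ labelled permutations of size $n$ therefore have distinct admissible types. Writing $a_n$ for the number of admissible multisets of size $n$, it remains only to show that $a_n\le 2^n$.

Each shape has one odd and one even labelling. So there are $c_d$ odd and $c_d$ even labelled cycles of length $d$, where $c_d$ is the number of shapes of that length. Using $\log\frac{1+z}{1-z}=2\sum_{j\text{ odd}}z^j/j$, we get

$$\sum_{n\ge0}a_nt^n=\prod_{d\ge1}\Big(\frac{1+t^d}{1-t^d}\Big)^{c_d}=\exp\sum_{n\ge1}2b_n\frac{t^n}{n},\qquad\text{where}\quad b_n=\sum_{d\mid n,\ n/d\text{ odd}}d\,c_d .\tag{3}$$

Now $b_n$ counts the pairs $(\gamma,x)$, where $\gamma$ is an odd labelled cycle whose length $d$ divides $n$ with odd quotient, and $x$ is a point of $\gamma$. Send such a pair to the $n$-itinerary $u$ of $x$. This word runs through the labels of $\gamma$ exactly $n/d$ times, so it is odd.

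The $n$-itineraries of the points of $\gamma$ are the rotations of $u$, and by Lemma 1(b) no two points share one. So $u$ determines their multiset, hence $\gamma$ by Lemma 1(a), and then $x$. As there are $2^{n-1}$ odd words of length $n$,

$$2b_n\le 2^n.\tag{4}$$

Exponentiation preserves coefficientwise inequalities between power series with nonnegative coefficients. Thus (3) is bounded coefficientwise by $\exp\sum_{n\ge1}2^nt^n/n=1/(1-2t)$, which says that $a_n\le2^n$. ∎

Once a permutation is known to exist, Lemma 1(a) computes it. For example, take the fixed point $(1)^R$ together with the two labellings $(12)^L$ and $(12)^R$ of the 2-cycle. The sorted 2-itineraries are $LR,RR,RR,RR,RL$. The code is $RRRRL$, and the permutation is $[5,4,3,2,1]=(15)(24)(3)$. The three equal itineraries never have to be told apart.

**Corollary 3.** *Equation (2) holds.*

**Proof.** To label $N$ admissibly, we choose for each of its $\ell$ distinct shapes whether no copy or exactly one copy is odd. By Theorem 2, there are then $2^\ell$ labelled permutations with shapes $N$. Each unimodal permutation accounts for two of them. ∎

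To state the theorem on sums we need Gannon's terminology.

**Definition.** A shape $s$ of length $k$ is *acute* if $k-m(s)$ is even, and *grave* otherwise. For a unimodal $\delta$:

- $\mathcal A_>(\delta)$ is the set of acute shapes of cycles $J$ of $\delta$ with $p(J)>m(\delta)$;
- $\mathcal G_<(\delta)$ is the set of grave shapes of cycles $J$ of $\delta$ with $p(J)<m(\delta)$;
- $\widehat\delta$ is the shape of the cycle containing $m(\delta)$.

(In [5], $\widehat\delta$ is described both in this way and through the orbit of 1. The two descriptions can differ when $\delta(1)=1$, and the one above is the one needed.)

Since $s^L$ has $k-m(s)$ letters $R$, the odd labelling of $s$ is $s^R$ when $s$ is acute, and $s^L$ when $s$ is grave.

**Theorem 4** (Gannon [5, Theorem 6]). *Let $\delta_1,\delta_2$ be nonempty unimodal permutations.*

(i) *If $\mathcal A_>(\delta_1)$ meets $\mathcal A_>(\delta_2)$, or $\mathcal G_<(\delta_1)$ meets $\mathcal G_<(\delta_2)$, then no sum of $\delta_1$ and $\delta_2$ is unimodal.*

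(ii) *If $\widehat\delta_1\in\mathcal G_<(\delta_2)$ or $\widehat\delta_2\in\mathcal A_>(\delta_1)$, then no ordered sum is unimodal.*

(iii) *In all other cases, exactly one unimodal permutation is an ordered sum of $\delta_1$ and $\delta_2$.*

**Proof.** Let $T$ be the multiset sum of the types of $\delta_1^L$ and $\delta_2^R$. We show that a unimodal $\delta$ is an ordered sum exactly when it has a labelling of type $T$.

Suppose $\delta$ is an ordered sum. Its peak is $p(J_1)$ or $p(J_2)$; label it $L$ in the first case and $R$ in the second. Since $p(J_1)<p(J_2)$, in both cases $p(J_1)$ is $L$ and $p(J_2)$ is $R$. So the restrictions are $\delta_1^L$ and $\delta_2^R$, and the type is $T$.

Conversely, given a labelling of type $T$, divide the cycles between $J_1$ and $J_2$ according to the two summands of $T$. By Theorem 2 the restrictions are $\delta_1^L$ and $\delta_2^R$. Then $p(J_1)$ is $L$ and $p(J_2)$ is $R$, so $p(J_1)<p(J_2)$.

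By Theorem 2, there is therefore no ordered unimodal sum if $\delta_1^L$ and $\delta_2^R$ have an odd cycle in common, and exactly one otherwise. A cycle $J$ of shape $s$ is labelled as $s^L$ or $s^R$ according to the label of $p(J)$. So the shapes of the odd cycles are:

- in $\delta_1^L$, the members of $\mathcal A_>(\delta_1)$ and $\mathcal G_<(\delta_1)$, together with $\widehat\delta_1$ if it is grave;
- in $\delta_2^R$, the members of $\mathcal A_>(\delta_2)$ and $\mathcal G_<(\delta_2)$, together with $\widehat\delta_2$ if it is acute.

These lists meet precisely when the hypothesis of (i) or (ii) holds. This proves (ii) and (iii). The hypothesis of (i) is symmetric in $\delta_1,\delta_2$, so it excludes sums in both orders. ∎

Following [5], write $\delta_1\boxplus\delta_2$ for the permutation in (iii). If $\delta_1$ and $\delta_2$ are cycles, the sets $\mathcal A_>$ and $\mathcal G_<$ are empty, so this sum always exists. The set $J_1$ is then unique as well, being the only cycle labelled as $\delta_1^L$. This is Theorem 3 of [5].

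## 3. Discussion

We never used formula (1), and it now follows. Theorem 2 gives $a_n=2^n$ for all $n$. Taking logarithms in (3) shows that (4) is an equality, and Möbius inversion over odd divisors yields (1).

Next attach a variable $x_s$ to each shape $s$, and let $N_\delta(s)$ count the cycles of shape $s$ in $\delta$. Then Corollary 3 reads

$$1+2\sum_\delta\prod_s x_s^{N_\delta(s)}=\prod_s\frac{1+x_s}{1-x_s},\tag{5}$$

where $\delta$ runs over the nonempty unimodal permutations. Letting $x_s$ depend only on the length of $s$ gives the cycle enumerator of Fulman [4] and Thibon [11].

Deleting one factor from (5) counts the permutations that avoid a given shape. It follows that those containing a given shape of length $k$ have generating function $t^k/\big((1+t^k)(1-2t)\big)$. For $n=qk+r$ with $0\le r<k$, their number is

$$\frac{2^n-(-1)^q\,2^r}{2^k+1},$$

in agreement with equation (7) of [5].

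Theorem 2 also accounts for the monoidal structure sought in [5]. Labelled permutations form a partial monoid, associative and commutative, in which one adds types whenever the result is admissible. The operation $\boxplus$ performs this addition after setting the labels of the two peaks to $L$ and $R$.

Exchanging the summands of $\boxplus$ changes one $\widehat\delta_1^{\,L}$ in $T$ into $\widehat\delta_1^{\,R}$, and one $\widehat\delta_2^{\,R}$ into $\widehat\delta_2^{\,L}$. If $\widehat\delta_1=\widehat\delta_2$, this leaves $T$ unchanged. Otherwise it alters $T$ at two shapes, whereas the two labellings of a single permutation differ in only one cycle. So when $\delta_1\boxplus\delta_2$ and $\delta_2\boxplus\delta_1$ both exist, they agree if and only if $\widehat\delta_1=\widehat\delta_2$. This is Proposition 7(a) of [5].

Resetting the peak labels does, however, destroy associativity, so Proposition 7(b) of the 1999 version is not correct as stated. Indeed $(12)\boxplus(1)=(13)(2)$ and $(1)\boxplus(12)=(1)(23)$, and then

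$$\big((12)\boxplus(1)\big)\boxplus(12)=(15)(24)(3),\qquad (12)\boxplus\big((1)\boxplus(12)\big)=(1)(25)(34).$$

The fixed point is labelled $R$ in the first permutation and $L$ in the second. Keeping the labels restores associativity, and neither (2) nor Theorem 4 is affected.
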